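\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\m}{\mathfrak m}
\newcommand{\s}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fa}{\mathfrak a}
\newcommand{\K}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ind}{ind}

\title[Moment maps on loop groups]{Surjectivity, connectivity and convexity\\ for moment maps on loop groups}
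\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a compact simply connected Lie group, and let $X$ be the based loop group $\Omega G$ or any other affine coadjoint orbit of $LG$. We study the moment map of $\K\ltimes S^1$ on $X$, where $\K$ is a closed rotation-invariant subgroup of $LG$, of finite or infinite dimension. We prove Kirwan surjectivity at every level, regular or singular, and we compute the kernel. For the maximal torus this answers a question of Harada, Holm, Jeffrey and Mare, and determines the cohomology ring of $\Omega G/\!/(T\times S^1)$. We deduce that all levels are connected and that the image meets an alcove in a convex polyhedron. For $\K=LH$ with $H$ semisimple, this polyhedron describes the asymptotic branching of positive energy representations. As an application, the squared length of the shortest loop in $G/H$ with prescribed holonomy is a piecewise quadratic function on the alcove.
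\end{abstract}

\maketitle

\section{Introduction}

The moment map of a compact connected group acting on a compact connected symplectic manifold has several remarkable properties. Its levels are connected \cite{At,Ki1}. Its image meets a Weyl chamber in a convex polytope \cite{At,GS,Ki2}, which in the projective case records the highest weights of the coordinate ring \cite{GS,Ne}. The equivariant cohomology of the manifold surjects onto that of the zero level \cite{Ki1}, and the kernel can be computed \cite{JK,TW}. In this paper we prove theorems of all these kinds for coadjoint orbits of loop groups, with an acting group that may itself be infinite-dimensional.

Earlier work on these orbits concerns the torus $T\times S^1$. Atiyah and Pressley \cite{AP} proved convexity for the based loop group $\Omega G$; see \cite{KP,Te2} for other orbits. Harada, Holm, Jeffrey and Mare \cite{HHJM} showed that the regular levels are connected, and Mare \cite{Ma} treated the singular levels. Connectivity is the degree zero part of Kirwan surjectivity. The authors of \cite{HHJM} asked for surjectivity in all degrees, for the kernel, for a proof of convexity based on connectivity, and for a link with representation theory. Two general theories exist, but neither applies. One concerns $LG$-spaces with proper moment map \cite{MW,BTW,HS}, whereas our levels are not compact. The other concerns strongly symplectic Hilbert manifolds \cite{Sm}, whereas $\Omega G$ is only weakly symplectic.

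We turn to the statements. Let $G\neq1$ be compact, connected and simply connected, with maximal torus $T$ and an invariant inner product on $\g$. Put $S^1=\R/\Z$ and $V=L^2(S^1,\g)$. The group $LG$ of loops of Sobolev class $H^1$ acts on $V$ by
\[
g\star u=gug^{-1}-g'g^{-1},
\]
and $S^1$ acts by rotation. Let $X$ be an orbit of $LG$. These are the affine coadjoint orbits, and $\gamma\mapsto\gamma^{-1}\gamma'$ identifies $\Omega G$ with the orbit of $0$.

Let $\K\subset LG$ be a closed rotation-invariant subgroup. We assume throughout that it does not contain the whole loop group of a simple factor of $G$. (Such a factor would contribute only a point to each level.) Let $\kk$ be the closure in $V$ of the Lie algebra of $\K$, and let $P\colon V\to\kk$ be the orthogonal projection. The moment map of the semidirect product $\K\rtimes S^1$ is
\[
\mu\colon X\to\kk\oplus\R,\qquad \mu(u)=(Pu,E(u)),\qquad E(u)=\tfrac12\|u\|^2 .
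\]
For $X=\Omega G$ and $\K=T$ this is the map of \cite{AP,HHJM}. One may also take for $\K$ a closed subgroup $H\subset G$, its loop group $LH$, or a twisted loop group. Taking $H$ diagonal in $G=H^k$ gives the action of $LH$ on a product of its own orbits.

Fix $(a,e)\in\kk\oplus\R$. Let $K$ be the identity component of the stabilizer of $a$ in $\K\rtimes S^1$. It is a compact Lie group preserving $\mu^{-1}(a,e)$, and it equals $T\times S^1$ when $\K=T$.

\begin{theorem}\label{surj}
For every $(a,e)$ the restriction map
\[
\kappa\colon H^*_K(X;\Q)\to H^*_K(\mu^{-1}(a,e);\Q)
\]
is surjective. In particular, every non-empty level of $\mu$ is connected.
\end{theorem}

Here $X$ and the levels carry the norm topology, which on $\Omega G$ is the $H^1$ topology. Cohomology is \v Cech cohomology, so it agrees with singular cohomology for $X$ and for regular levels. At a regular value $K$ acts with finite stabilizers, and the target of $\kappa$ is the cohomology of the symplectic quotient $\mu^{-1}(a,e)/K$.

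Choose a maximal torus $\hat T$ of $K$. Call $O\subset X$ \emph{stationary} if it is a component of the fixed set of a one-parameter subgroup of $\hat T$ not contained in $\K$. Such an $O$ is a finite-dimensional flag manifold. The set $O\cap P^{-1}(a)$ is a level of the moment map of a compact group acting on $O$, and $E$ is constant on this set.

\begin{theorem}\label{kernel}
Assume that $\mu^{-1}(a,e)$ is non-empty.
\begin{enumerate}
\item[(a)] A class lies in $\ker\kappa$ if and only if it restricts to zero in $H^*_{\hat T}(O\cap P^{-1}(a);\Q)$ for every stationary $O$ with $E\le e$ on $O\cap P^{-1}(a)$.
\item[(b)] Let $\K=T$. For $b\in\ft$ let $I_b$ be the ideal of classes that vanish at every fixed point $v\in X\cap\ft$ with $E(v)-\la b,v\ra\le e-\la b,a\ra$. Then $\ker\kappa=\sum_{b\in\ft}I_b$.
\end{enumerate}
\end{theorem}

Part (b) is the analogue of the Tolman--Weitsman theorem \cite{TW}. Together with the fixed point description of $H^*_{T\times S^1}(\Omega G)$ in \cite{HHH}, it determines the cohomology ring of $\Omega G/\!/(T\times S^1)$. Example \ref{su2} works out the case of $SU(2)$.

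Let $\s$ be a maximal abelian subalgebra of the constant loops in $\kk$. The points of $\s$ whose stabilizer in $\K$ has Lie algebra larger than $\s$ form a locally finite union of affine hyperplanes. Let $\fa$ be the closure of a component of the complement. For $\K=H$ this is a Weyl chamber, and for $\K=LH$ it is an alcove.

\begin{theorem}\label{convex}
The set $\Delta=\mu(X)\cap(\fa\times\R)$ is convex, and $\Delta\cap\{e\le R\}$ is a polytope for every $R$.
\end{theorem}

Suppose now that $X$ is integral, so that it corresponds to an irreducible positive energy representation $\HH_1$ of $LG$. Let $\HH_m$ be the representation with $m$ times its highest weight. Normalizations are fixed in Section \ref{secweights}.

\begin{theorem}\label{weights}
Let $\K=LH$ with $H$ connected and semisimple. Then $\Delta$ is the closure of the set of $(a,e)$ such that, for some $m\ge1$, the module $\HH_m$ contains a highest weight vector for $LH$ of weight $ma$ and energy at most $me$.
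\end{theorem}

Thus the asymptotic support of the branching from $LG$ to $LH$ is locally polyhedral. For tensor products this support was determined by Ressayre \cite{Re}, and Theorem \ref{weights} identifies his cone with a moment image.

Finally, let $H\subset G$ be closed and connected, containing no simple factor of $G$. A path $\gamma\colon[0,1]\to G$ of class $H^1$ is \emph{horizontal} if $\gamma^{-1}\gamma'\in\h^\perp$. For $h\in H$, let $d(h)$ be the least length of a horizontal path from $1$ to $h$. This is the length of the shortest loop in $G/H$ with holonomy $h$, and finding it is the isoholonomic problem \cite{Mo}.

\begin{corollary}\label{iso}
The function $d(\exp a)^2+\|a\|^2$ is convex and piecewise affine on each alcove of $H$. For each $h\in H$, the horizontal paths from $1$ to $h$ of any given energy form a connected or empty set.
\end{corollary}

For the Hopf fibration, the first statement reflects the isoperimetric relation $L^2=4\pi A-A^2$ on the sphere.

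Our proofs make no use of Schubert varieties. They rest on two facts. First, the function
\[
f_{t,a}(u)=\tfrac12\|u-a\|^2+\tfrac t2\|Pu-a\|^2
\]
is equivariantly perfect on $X$. Here we adapt the ideas of Atiyah--Bott \cite{AB} and Kirwan \cite{Ki1}. As $t\to\infty$, its sublevel sets shrink to $Y=\{Pu=a,\ E\le e\}$, which is compact in the weak topology. Second, the level $\mu^{-1}(a,e)$ is weakly dense in $Y$ and has the same cohomology. This comes from an infinite index property of the singular points. That property is an analogue of the failure of Goh's condition in sub-Riemannian geometry \cite{AS}, which has been used for related purposes in \cite{ABL}.

Section \ref{secbackground} collects background, and Section \ref{secmorse} treats $f_{t,a}$. Sections \ref{seclevels}--\ref{secweights} prove Theorems \ref{surj}--\ref{weights}, in that order.

\medskip
\noindent{\bf Remark.} Theorem \ref{weights} describes which multiplicities are asymptotically non-zero. We do not prove an exact ``quantization commutes with reduction'' formula, and we do not address the double commutator question of \cite{HHJM}.

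\section{Background material}\label{secbackground}

\subsection{Gauge orbits}
The facts in this paragraph are standard; see \cite[\S4.3]{PS} and \cite{Te1}. For $u\in V$ let $\gamma_u\colon\R\to G$ solve $\gamma^{-1}\gamma'=u$ with $\gamma(0)=1$, and put $\Hol(u)=\gamma_u(1)$. Then $\Hol$ is a smooth submersion, and $X=\Hol^{-1}(\mathcal C)$ for a conjugacy class $\mathcal C$. So $X$ is a connected, closed, rotation-invariant submanifold of finite codimension $n$, and $X\cap\ft$ is non-empty and discrete. The operator
\[
D_u\zeta=\zeta'+[u,\zeta],\qquad \zeta\in H^1(S^1,\g),
\]
is skew-adjoint with compact resolvent. Its image is the tangent space to the orbit at $u$. Its kernel $V_u$ consists of the loops $\Ad(\gamma_u^{-1})\nu$ with $\nu\in\g$ fixed by $\Hol(u)$. This kernel is the Lie algebra of the stabilizer of $u$ in $LG$, which is compact and connected. Each $k\in LG\rtimes S^1$ acts by an affine isometry, whose linear part conjugates $D_u$ to $D_{k\cdot u}$.

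Variation of constants gives
\begin{equation}\label{variation}
\Hol(u+v)=\Hol(\Ad(\gamma_u)v)\,\Hol(u).
\end{equation}

\begin{lemma}\label{weak}
If $u_j\to u$ weakly, then $\gamma_{u_j}\to\gamma_u$ uniformly on $[0,1]$, and the derivatives of $\Hol$ at $u_j$ converge in norm to those at $u$. In particular these derivatives are bounded on bounded sets, and $X$ meets every closed ball in a weakly compact set.
\end{lemma}

\begin{proof}
The $\gamma_{u_j}$ are bounded in $H^1$, hence precompact in $C^0$. Any limit solves the integral equation defining $\gamma_u$. The rest follows from \eqref{variation}.
\end{proof}

Given $x\in X$, choose a smooth map $G\to\R^n$ which near $\Hol(x)$ is a submersion with zero set $\mathcal C$. Let $F$ be its composite with $\Hol$. We call $F$ a \emph{defining map at $x$}. Inside any ball, it cuts out $X$ in a weak neighbourhood of $x$. For $\lambda\in\R^n$, let $\eta\in V_x$ be the gradient of $\lambda\cdot F$ at $x$. The curve $\exp(-s\zeta)\star x$ lies in $X$, with velocity $v=D_x\zeta$ and acceleration $[v,\zeta]$. Hence
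\begin{equation}\label{second}
\lambda\cdot d^2F_x(v,v)=\la v,[\eta,\zeta]\ra\qquad(v=D_x\zeta).
\end{equation}

For $b\in V$, let $\tau^b_s$ be rotation by $s$ followed by the loop $g_s(\theta)=\gamma_b(\theta)^{-1}\gamma_b(\theta+s)$. This is a one-parameter subgroup of $LG\rtimes S^1$, acting by $b+v\mapsto b+\exp(sD_b)v$. Its fixed set in $X$ is
\[
X^b=X\cap(b+V_b).
\]

\begin{lemma}\label{fixed}
For each component $O$ of $X^b$, the set $O-b$ is an adjoint orbit in $V_b$, and $T_xO=T_xX\cap V_b$ for $x\in O$. Only finitely many components meet a given bounded set.
\end{lemma}

\begin{proof}
After a gauge transformation we have $b\in\ft$. Then $\ft$ is maximal abelian in $V_b$, so each orbit of the stabilizer of $b$ in $X^b$ meets the discrete set $X\cap\ft$. This gives the first and last claims. Since $D_x$ commutes with $\exp(sD_b)$, we have $T_xX\cap V_b=D_xV_b=T_xO$.
\end{proof}

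\subsection{Subgroups and stabilizers}\label{subsecgroups}
The Lie algebra $\{\zeta:\exp(\R\zeta)\subset\K\}$ of $\K$ is a closed rotation-invariant subalgebra of $H^1(S^1,\g)$. It contains the Fourier components of its elements, so it equals $\kk\cap H^1$. The projection $P$ commutes with rotations, and with $\ad\eta$ for every trigonometric polynomial $\eta\in\kk$. By approximation,
\begin{equation}\label{commute}
PD_b=D_bP\quad(b\in\kk),\qquad PD_u\eta=D_{Pu}\eta\quad(u\in V,\ \eta\in\kk\cap H^1).
\end{equation}
The space $\m=\kk^\perp$ has infinite dimension. Otherwise $\kk$ would contain all high Fourier modes, and their brackets give all the others.

If $b\in\kk$, then $\tau^b$ lies in $\K\rtimes S^1$. Indeed $g_s^{-1}\partial_sg_s=b(\cdot+s)$, so for a trigonometric polynomial $b$ the loop $g_s$ is a limit of products of exponentials in $\K$. The general case follows by continuity in $b$.

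Put $\kk_a=\kk\cap V_a$. The stabilizer of $a$ in $LG\rtimes S^1$ is conjugate to that of a constant loop, so it is a compact Lie group. Its closed subgroup $K$ is generated by $\exp\kk_a$ and the central subgroup $\tau^a$. Thus $K$ acts linearly on $w=u-a$, commuting with $P$ and $D_a$. The one-parameter subgroups of $K$ not contained in $\K$ are, up to scale, the $\tau^{a-\xi}$ with $\xi\in\kk_a$.

\subsection{Cohomology}
All cohomology is \v Cech cohomology with rational coefficients. It takes decreasing intersections of compact spaces to direct limits. The same holds equivariantly, since in a bounded range of degrees $EK$ can be replaced by a compact manifold. Restriction from a compact connected group to a maximal torus is injective. We also use the following three results.

\begin{enumerate}
\item[(AB)] If a central torus acts trivially on the connected base of an equivariant complex vector bundle and fixes no non-zero vector, then the equivariant Euler class is not a zero divisor \cite[Proposition 13.4]{AB}.
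\item[(K1)] For a Hamiltonian torus action on a compact manifold, restriction to any level of the moment map is surjective in equivariant cohomology \cite[\S5]{Ki1}.
\item[(K2)] For a Hamiltonian action of a compact connected group on a compact connected manifold, the moment image meets each closed Weyl chamber in a convex polytope \cite{Ki2}.
\end{enumerate}

\section{An equivariantly perfect function on the orbit}\label{secmorse}

In this section we fix $a\in\kk$ and $t\ge0$, and we show that the $K$-invariant function $f=f_{t,a}$ on $X$ is equivariantly perfect. For $x\in X$ write
\[
w=x-a,\qquad \xi=tPw,\qquad b=a-\xi .
\]
The gradient of $f$ in $V$ is then $w+\xi=x-b$.

\begin{lemma}\label{critical}
The function $f$ satisfies condition (C) of Palais and Smale. A point $x$ is critical if and only if $\xi\in\kk_a$ and $x\in X^b$.
\end{lemma}

\begin{proof}
Suppose that $f(x_j)$ is bounded and $df_{x_j}\to0$. We may assume that $x_j$ converges weakly. Then $(1+tP)w_j=\Ad(\gamma_{x_j}^{-1})\nu_j+o(1)$ with $\nu_j\in\g$ bounded. By Lemma \ref{weak} a subsequence converges in norm. This proves condition (C).

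The point $x$ is critical if and only if $w+\xi\in V_x$. In that case $w+\xi$ and $P(w+\xi)=(1+t)Pw$ are of class $H^1$, so $w$ and $\xi$ are too. The equation reads
\[
D_a(w+\xi)+[w,\xi]=0 .
\]
Applying $P$ gives $(1+t)D_aPw=0$, since $[Pw,\xi]=0$. So $\xi\in\kk_a$, and the equation becomes $D_b(w+\xi)=0$. The converse follows from the same equation.
\end{proof}

Fix a critical point $x$, and let $O$ be the component of $X^b$ containing it. For $t>0$ and all $u\in V$ we have
\begin{equation}\label{identity}
f(u)=\tfrac12\|u-b\|^2+\tfrac1{2t}\|tP(u-a)-\xi\|^2-\tfrac{1+t}{2t}\|\xi\|^2 .
\end{equation}
The first term is constant on $O$. So $f|_O$ attains its minimum exactly on the real algebraic set $\{u\in O: tP(u-a)=\xi\}$, all of whose points are critical for $f$. For $t=0$ this set is $O$, and the same statements hold.

Let $C_0$ be the component of this set through $x$. Let $K_\xi$ be the centralizer of $\xi$ in $K$, which is connected. Since $u\mapsto tP(u-a)$ is equivariant,
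\[
C:=K\cdot C_0\cong K\times_{K_\xi}C_0 .
\]
We call the sets $C$ the \emph{critical sets} of $f$.

\begin{lemma}\label{normal}
A neighbourhood $M$ of $C$ in $K\times_{K_\xi}O$ embeds in $X$ as an invariant submanifold, to which the gradient of $f$ is tangent. Along $C$, the Hessian of $f$ is invertible and of finite index on the normal bundle of $M$.
\end{lemma}

\begin{proof}
The operator $D_a$ commutes with $D_b$. So $V_b$ lies in a finite sum of eigenspaces of $D_a^2$, on which $K$ acts smoothly. The map $K\times_{K_\xi}O\to X$ is therefore smooth, and it is injective on $C$.

Let $x\in C_0$, and suppose that $\eta\in\kk_a$ and $[\eta,w]\in T_xO$. Applying $tP$ gives $[\eta,\xi]\in V_b$, that is, $[\xi,[\xi,\eta]]=0$. Hence $\eta$ centralizes $\xi$. So the map is an immersion along $C$, and it embeds a neighbourhood $M$.

At a point of $O$ the gradient of $f$ is fixed by $\tau^b$, so it is tangent to $O$ by Lemma \ref{fixed}. By equivariance it is tangent to $M$ everywhere. Hence the Hessian operator at $x$ preserves $T_xM$ and its orthogonal complement. By \eqref{second}, for $v=D_x\zeta$,
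\begin{equation}\label{hessian}
\operatorname{Hess}f(v,v)=\|v\|^2+t\|Pv\|^2-\la v,[w+\xi,\zeta]\ra=\la v,D_b\zeta+tPv\ra .
\end{equation}
This is a compact perturbation of a positive invertible operator. It remains to show that its kernel lies in $T_xM$.

The kernel is finite-dimensional and $\tau^b$-invariant. Its complexification is therefore spanned by vectors $v$ with $D_bv=i\nu v$. If $\nu=0$, then $v$ is tangent to $O$. If $\nu\ne0$, choose $\zeta$ with $D_b\zeta=i\nu\zeta$ and put $\eta=tPv$. By \eqref{hessian} we have $i\nu\zeta+\eta\in\ker D_x$, so
\[
i\nu v+D_x\eta=0 .
\]
Apply $tP$ and use \eqref{commute}:
\[
0=D_b\eta+tD_{Px}\eta=(D_a\eta-[\xi,\eta])+(tD_a\eta+[\xi,\eta])=(1+t)D_a\eta .
\]
Thus $\eta\in\kk_a\otimes\C$. So $v$, being a multiple of $D_x\eta$, is tangent to the orbit $K\cdot x$.
\end{proof}

Shrink $M$, and split its normal bundle as $N^+\oplus N^-$ according to the sign of the Hessian. The Morse lemma with parameters gives coordinates near $C$ in which
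\begin{equation}\label{form}
f(y,v_+,v_-)=f(y)+\|v_+\|^2-\|v_-\|^2\qquad(y\in M,\ v_\pm\in N_y^\pm).
\end{equation}
Palais's proof of this lemma \cite{Pa}, applied in normal exponential coordinates, uses only Taylor's formula and square roots of operators. So these coordinates are equivariant, even though $K$ does not act smoothly on $X$. Write $\ind C$ for the rank of $N^-$. It is the index of the Hessian along $C$.

The real analytic function $f|_O$ has finitely many critical values. By \eqref{form}, $C$ is therefore open in the set of all critical points. By condition (C), only finitely many critical sets lie below any given level.

\begin{proposition}\label{perfect}
Let $\ell$ be a critical value and let $\epsilon>0$ be small. There is an exact sequence
\[
0\to\bigoplus_{f(C)=\ell}H_K^{*-\ind C}(C)\to H^*_K(\{f<\ell+\epsilon\})\to H_K^*(\{f<\ell\})\to0 .
\]
The first map, followed by restriction to the sets $C$, is multiplication by the Euler classes of the bundles $N^-$. Consequently, for every $\ell\in\R$:
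\begin{enumerate}
\item[(a)] the map $H^*_K(X)\to H^*_K(\{f<\ell\})$ is surjective;
\item[(b)] a class of degree $d$ that is non-zero on $\{f<\ell\}$ is non-zero on some critical set $C$ with $f(C)<\ell$ and $\ind C\le d$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $U$ be an invariant neighbourhood of the critical points at level $\ell$. By condition (C), the downward gradient flow carries $\{f<\ell+\epsilon\}$ into $U\cup\{f<\ell\}$ in finite time. Its images are themselves neighbourhoods of these critical points. By excision,
\[
H^*_K(\{f<\ell+\epsilon\},\{f<\ell\})=\varinjlim_U H_K^*(U,U\cap\{f<\ell\}).
\]
Near each $C$ use the neighbourhoods
\[
f(y)-\ell+\|v_+\|^2<\delta^2,\qquad \|v_-\|<\delta .
\]
For fixed $(y,v_+)$, the part where $f<\ell$ is an outer annulus in the disc of $N^-_y$.

The closure of $\tau^b$ is a central torus of $K_\xi$. It fixes $O$ and, by Lemma \ref{fixed}, no non-zero vector of $N^-$. So $N^-$ has an invariant complex structure. The Thom isomorphism and the limit $\delta\to0$ identify the relative group with the stated direct sum, and restriction to $C$ with multiplication by the Euler class.

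Since $H^*_K(C)=H^*_{K_\xi}(C_0)$, this multiplication is injective by (AB). The long exact sequence therefore breaks into short ones. Nothing changes between critical values, so the groups $H_K^*(\{f<\ell\})$ form a surjective inverse system with limit $H_K^*(X)$. This gives (a). For (b), consider the first critical value beyond which the class is non-zero.
\end{proof}

\section{The levels of the moment map}\label{seclevels}

In this section we prove Theorem \ref{surj}. We may assume that $r^2:=2e-\|a\|^2\ge0$, since otherwise the level is empty. Put
\[
Z=\mu^{-1}(a,e)=\{a+w\in X: w\in\m,\ \|w\|=r\},
\]
\[
Y=\{a+w\in X: w\in\m,\ \|w\|\le r\}.
\]
Give $Y$ the weak topology, in which it is compact and metrizable. The weak and norm topologies agree on a sphere, so $Z$ is a subspace of $Y$. The main point is the following.

\begin{proposition}\label{compare}
Restriction $H^*_K(Y)\to H_K^*(Z)$ is an isomorphism. In particular, $Z$ is non-empty whenever $Y$ is.
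\end{proposition}

The difficulty comes from the points where $X$ is not transverse to $a+\m$. The first lemma describes them to second order.

\begin{lemma}\label{infinite}
Let $F$ be a defining map at a point $x\in X$, and let $\lambda\ne0$ satisfy $\lambda\cdot dF_x|_\m=0$. Then $\lambda\cdot d^2F_x$ is negative definite on subspaces of $\m$ of arbitrarily large dimension.
\end{lemma}

\begin{proof}
In this proof put $a=Px$ and $w=x-a$. The gradient $\eta\neq0$ of $\lambda\cdot F$ lies in $\kk\cap V_x$, and $D_a\eta=PD_x\eta=0$. So $\ad\eta$ commutes with $D_x$, $D_a$ and $P$. It has finitely many eigenvalues, because all values of $\eta$ are conjugate. Decompose $V\otimes\C$ into the joint eigenspaces
\[
D_av=i\nu v,\qquad [\eta,v]=i\sigma v .
\]
These are finite-dimensional and $P$-invariant.

We claim that infinitely many of those with $\sigma\nu<0$ meet $\m\otimes\C$. After a gauge transformation, applied also to $\kk$, we may suppose that $a,\eta\in\ft$. Put $z=\exp(2\pi i\theta)$. Let $e_\rho$ be a root vector with $\sigma>0$, and let $h_\rho=[e_\rho,e_{-\rho}]$. If the claim fails, then $\kk\otimes\C$ contains $z^{-k}e_\rho$ and $z^ke_{-\rho}$ for all large $k$. Taking brackets, it contains $z^kh_\rho$, and then $z^ke_{\pm\rho}$, for all $k\in\Z$. The root vectors with $\sigma\ne0$ generate a non-zero ideal of $\g\otimes\C$. So $\K$ contains the loop group of a simple factor, contrary to our assumption.

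Hence there are unit joint eigenvectors $v_j\in\m\otimes\C$ with $\sigma_j\nu_j<0$ and $|\nu_j|\to\infty$. Each has constant pointwise norm, so $[w,v_j]$ is bounded in $L^2$. Let $\Pi$ be the projection onto $V_x$. Let $R$ be the inverse of $D_x$ on $V_x^\perp$, extended by zero. Then
\[
i\nu_jRv_j=v_j-\Pi v_j-R[w,v_j].
\]
This shows that $\|Rv_j\|=O(1/|\nu_j|)$. As $R$ is skew and $\Pi v_j\to0$, it then shows that $\la i\nu_jRv_j,v_j\ra\to1$. So the self-adjoint operator $Q=(\ad\eta)R$ satisfies
\[
\la Qv_j,v_j\ra=\frac{\sigma_j}{\nu_j}\,(1+o(1)),\qquad \|Qv_j\|=O(1/|\nu_j|).
\]
Along a rapidly growing subsequence, the matrix of this form on the vectors $|\nu_j|^{1/2}v_j$ is as close as we like to the diagonal matrix with entries $-|\sigma_j|$. Thus the form $\la Qv,v\ra$ has infinite index on $\m$. It still has infinite index on $\m\cap T_xX$, which has finite codimension in $\m$. There it equals $\lambda\cdot d^2F_x$, by \eqref{second}.
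\end{proof}

The second lemma is a finite-dimensional statement of Lefschetz type.

\begin{lemma}\label{lefschetz}
Let $B$ be a closed ball of radius $\rho<1$ about $0$ in a Euclidean space, and let $\phi$ be a smooth map from a neighbourhood of $B$ to $\R^n$. Let $c>0$. Suppose that at each point of $B$, and for each unit vector $\lambda\in\R^n$,
\begin{equation}\label{dichotomy}
\|\lambda\cdot d\phi\|>c\quad\text{or}\quad \lambda\cdot d^2\phi<-c\|\cdot\|^2\text{ on a subspace of dimension }q .
\end{equation}
Put $g=|\phi|+\frac c2\|y\|^2$ and $\Omega=\{y\in B: g(y)\le\frac c2\rho^2\}$. Then
\[
H^i(\Omega,B\cap\phi^{-1}(0))=0\quad\text{for }i<q-n-1 .
\]
\end{lemma}

\begin{proof}
The hypothesis persists on a slightly larger ball, in which we work. Put $h=|\phi|$. By continuity of cohomology it suffices to treat the pairs
\[
(\{g\le\ell\},\ \{g\le\ell,\ h\le\epsilon\})
\]
for generic $\ell$ slightly above $\frac c2\rho^2$ and generic small $\epsilon>0$.

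Apply Morse theory to $h$ on the manifold with boundary $\{g\le\ell,\ h>0\}$. Cells are attached only at interior critical points, for which we put $k=0$, and at boundary points where $dh+k\,dg=0$ with $k\ge0$. In both cases, with $\lambda=\phi/|\phi|$,
\[
\lambda\cdot d\phi=-c'y,\qquad c'=\frac{ck}{1+k}<c .
\]
So the second alternative in \eqref{dichotomy} holds. On $\ker d\phi$ we have
\[
d^2(h+kg)=(1+k)(\lambda\cdot d^2\phi+c'\|\cdot\|^2).
\]
This is negative definite on a subspace of dimension at least $q-n$. Hence the Hessian of $h$, or of its restriction to the boundary, has index at least $q-n-1$. The bound survives a $C^2$-small perturbation of $h$ to a Morse function on the compact region $h\ge\epsilon$. So all attached cells have dimension at least $q-n-1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{compare}]
Let $j\colon Z\to Y$ be the inclusion. We show that $\Q_Y\to Rj_*\Q_Z$ is an isomorphism on stalks. This local statement passes to Borel constructions and implies the proposition. It is clear at points of $Z$.

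So let $x=a+w_0\in Y$ with $\|w_0\|<r$. Fix a degree $d$ and a defining map $F$ at $x$. Fix also a weak neighbourhood $U$ of $x$ in the ball $\|u-a\|\le r$, so small that $F$ cuts out $X$ in $U$. We must show that $U\cap Z\ne\emptyset$, and that restriction to a smaller neighbourhood kills its reduced cohomology in degrees at most $d$.

\emph{Step 1: a finite-dimensional subspace.} Put $q=d+n+3$. By Lemma \ref{infinite}, each unit $\lambda$ annihilating $dF_x(\m)$ has a $q$-dimensional negative subspace in $\m$. The same subspace serves for nearby $\lambda$, so finitely many suffice. Let $W\subset\m$ be a finite-dimensional space containing these subspaces and $w_0$, with $dF_x(W)=dF_x(\m)$. For some $c>0$ and all small $\rho$, the map $\phi_0(y)=F(x+y)$ then satisfies \eqref{dichotomy} on the ball $B\subset W$ of radius $\rho$.

\emph{Step 2: coordinates on the sphere.} Let $\pi$ be an orthogonal projection of finite rank in $\m\cap W^\perp$, and let $0<\delta<1$. Put
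\[
\Sigma=\{s\in\m\cap W^\perp:\|s\|=1,\ \|\pi s\|<\delta\}.
\]
This is a product of a ball and an infinite-dimensional sphere, so it is contractible. For $(y,s)\in B\times\Sigma$ define
\[
\Psi(y,s)=x+y+\sqrt{r^2-\|w_0+y\|^2}\;s,\qquad \phi_s(y)=F(\Psi(y,s)).
\]
Then $\Psi$ is a homeomorphism onto its image. That image is the intersection of a weak neighbourhood of $x$ with the sphere of radius $r$ about $a$ in $a+\m$. It lies in $U$ if $\rho$ and $\Sigma$ are small.

By Lemma \ref{weak}, the $\phi_s$ are bounded in $C^3$ and converge pointwise to $\phi_0$ as $s\to0$ weakly. So they converge in $C^2$. After shrinking $\Sigma$, every $\phi_s$ therefore satisfies \eqref{dichotomy}. Since $\phi_0(0)=0$, we may also arrange that a fixed smaller ball $B'$ about $0$ lies in each of the corresponding sets $\Omega_s$.

\emph{Step 3: comparison.} Put
\[
A=\{(y,s)\in B\times\Sigma:\phi_s(y)=0\},\qquad \tilde\Omega=\{(y,s):y\in\Omega_s\}.
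\]
Both are proper over $\Sigma$. By Lemma \ref{lefschetz} and proper base change, $H^i(\tilde\Omega)\to H^i(A)$ is an isomorphism for $i\le d$. In particular $A\neq\emptyset$, and $\Psi(A)\subset U\cap Z$. Moreover,
\[
A\cap(B'\times\Sigma)\subset B'\times\Sigma\subset\tilde\Omega,
\]
and the middle space is contractible. So restriction from $A$ to $A\cap(B'\times\Sigma)$ kills reduced cohomology in degrees at most $d$. Under $\Psi$, the latter set is the intersection of $Z$ with a weak neighbourhood of $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surj}]
For $t>0$ put
\[
Y_t=\{u\in X: f_{t,a}(u)\le\tfrac12r^2+\tfrac1t\},\qquad U_t=\{u\in X: f_{t,a}(u)<\tfrac12r^2+\tfrac1t\}.
\]
Give $Y_t$ the weak topology and $U_t$ the norm topology. The $Y_t$ are compact and decrease to $Y$, and the inclusions $Z\to U_t\to Y_t$ are continuous.

By Proposition \ref{compare}, a class in $H^*_K(Z)$ extends to $Y$. By continuity it extends to some $Y_t$. Pull it back to $U_t$, and extend it to $X$ by Proposition \ref{perfect}(a). This proves surjectivity. Since $X$ and $K$ are connected, the degree zero case shows that $Z$ is connected or empty.
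\end{proof}

\section{The kernel of the Kirwan map}\label{seckernel}

We first show that the kernel can be detected on the open sets $U_t$. We then control the critical sets of $f_{t,a}$ as $t\to\infty$.

\begin{lemma}\label{vanish}
A class $\alpha\in H^*_K(X)$ lies in $\ker\kappa$ if and only if it vanishes on some $U_t$.
\end{lemma}

\begin{proof}
One direction is clear. For the other, we first extend $\alpha$ to the weak topology.

If $\Hol(u)$ is close to $\mathcal C$, it can be written uniquely as $\exp(\nu)h$, with $h\in\mathcal C$ and $\nu$ small and fixed by $h$. By \eqref{variation}, the map $\varrho(u)=u-\Ad(\gamma_u^{-1})\nu$ is an equivariant retraction of the set of such $u$ onto $X$.

Let $\pi$ be the spectral projection of $D_a$ for a large symmetric interval. It has finite rank and commutes with $K$. By Lemma \ref{weak}, $\Hol$ is uniformly continuous on balls for the weak topology. So if the interval is large enough, then for every $u\in Y_1$ the map $\varrho$ is defined on the segment from $u$ to $a+\pi(u-a)$.

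The map $u\mapsto\varrho(a+\pi(u-a))$ is continuous from $Y_1$ with its weak topology to $X$. On $U_1$ it is equivariantly homotopic to the inclusion. Hence $\alpha|_{U_1}$ is the pullback of a class $\bar\alpha\in H_K^*(Y_1)$.

If $\kappa(\alpha)=0$, then $\bar\alpha|_Y=0$ by Proposition \ref{compare}. So $\bar\alpha$ vanishes on some $Y_t$, and $\alpha$ vanishes on $U_t$.
\end{proof}

\begin{lemma}\label{bounded}
Let $x_j$ be a critical point of $f_{t_j,a_j}$ of index at most $d$. If the sequences $x_j$ and $a_j$ are bounded, then so is $\xi_j=t_jP(x_j-a_j)$.
\end{lemma}

\begin{proof}
Suppose that $\|\xi_j\|\to\infty$. We may assume that $x_j\to x$ weakly. Let $F$ be a defining map at $x$, and let $\lambda_j$ be the Lagrange multipliers:
\[
\la x_j-a_j+\xi_j,\cdot\,\ra+\lambda_j\cdot dF_{x_j}=0 .
\]
Then $|\lambda_j|\to\infty$, and we may assume that $\lambda_j/|\lambda_j|\to\lambda$. Since $\xi_j\perp\m$, Lemma \ref{weak} gives $\lambda\cdot dF_x|_\m=0$. By Lemma \ref{infinite}, $\lambda\cdot d^2F_x$ is negative definite on some $W\subset\m$ of dimension $d+n+1$.

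On $W\cap T_{x_j}X$ the Hessian is $\|v\|^2+\lambda_j\cdot d^2F_{x_j}(v,v)$. This is negative definite for large $j$, so the index exceeds $d$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kernel}(a)]
The condition is necessary by Lemma \ref{vanish}, because the sets in question lie in every $U_t$.

Conversely, suppose that $\alpha$ satisfies it but $\kappa(\alpha)\ne0$. We may take $\alpha$ homogeneous of degree $d$. Then $\alpha$ is non-zero on each $U_t$. By Proposition \ref{perfect}(b), it is non-zero on a critical set $K\times_{K_{\xi_t}}C_{0,t}\subset U_t$ of index at most $d$. We may choose $\xi_t$ in the Lie algebra of $\hat T$, and then $\alpha$ is non-zero in $H^*_{\hat T}(C_{0,t})$.

By Lemma \ref{bounded}, the $\xi_t$ stay bounded as $t\to\infty$. So the spaces $V_{a-\xi_t}$ are sums of weight spaces in a fixed finite-dimensional representation of $\hat T$. Along a sequence $t\to\infty$ they are therefore constant, and the fixed sets $X^{a-\xi_t}=X\cap(a+V_{a-\xi_t})$ all equal one set $X^b$.

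The compact sets $X^b\cap Y_t$ contain $C_{0,t}$ and decrease to $X^b\cap Y$. The latter is a finite disjoint union of sets $O\cap P^{-1}(a)$ on which $\alpha$ vanishes. By continuity $\alpha$ vanishes on $X^b\cap Y_t$ for large $t$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kernel}(b)]
We adapt the induction of \cite{TW}. For $b\in\ft$ put $E_b=f_{0,b}=\frac12\|u-b\|^2$. It takes the constant value $\ell_b=\frac12(r^2+\|a-b\|^2)$ on $Z$, and $I_b$ consists of the classes vanishing at the fixed points where $E_b\le\ell_b$.

The critical sets of $E_b$ are flag manifolds, whose equivariant cohomology injects into that of their fixed points. By Proposition \ref{perfect}(b), a class in $I_b$ vanishes on $\{E_b<\ell_b+\epsilon\}$ for some $\epsilon>0$. So $I_b\subset\ker\kappa$.

Now let $\alpha\in\ker\kappa$ be homogeneous. Choose $t$ with $\alpha|_{U_t}=0$, and put $f=f_{t,a}$. Suppose that $\alpha$ vanishes on $\{f<\ell\}$, where $\ell>\frac12r^2$ is a critical value. Let $C\subset O\subset X^b$ be a critical set at this level, with $b=a-\xi$. By Proposition \ref{perfect}, $\alpha|_C=\beta\cdot\operatorname{eu}(N^-)$ for some $\beta$. By (K1), $\beta$ extends to $O$.

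The projection $P$ kills the normal spaces of $O$ in $X$, because they are orthogonal to $V_b\supset\ft$. So by \eqref{hessian}, $f$ and $E_b$ have the same negative bundle along $C$. Proposition \ref{perfect}, applied to $E_b$, now gives a class $\alpha_C\in H^*_K(X)$ that agrees with $\alpha$ on $C$. It vanishes on $\{E_b<E_b(O)\}$, and on the other critical sets of $E_b$ at the level of $O$.

By \eqref{identity}, $\alpha_C$ then vanishes on $\{f<\ell\}$ and on every other critical set of $f$ at level $\ell$. Also
\[
E_b(O)=\ell+\tfrac{1+t}{2t}\|\xi\|^2>\ell_b,
\]
so $\alpha_C\in I_b$. By Proposition \ref{perfect}, the class $\alpha-\sum_C\alpha_C$ vanishes up to the next critical value.

Repeat this step. The space $X$ has finite Betti numbers \cite[Chapter 8]{PS}, so each $H^d_K(X)$ is finite-dimensional. It therefore injects into the cohomology of some sublevel set of $f$, and the process ends with zero.
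\end{proof}

\begin{example}\label{su2}
Let $X=\Omega SU(2)$ and $\K=T$. Scale coordinates so that the fixed points map to $(k,k^2)$, $k\in\Z$. Then $H^*_K(X)=\Q[x,y,\omega]$, where $\omega$ restricts to $kx+k^2y$ at the $k$th fixed point. The stationary manifolds are the fixed points and the spheres joining any two of them.

For $a\notin\Z$, Theorems \ref{surj} and \ref{kernel}(a) show that $H^*_K(\mu^{-1}(a,e))$ is the homogeneous coordinate ring of the finite set
\[
\bigl\{[1:j+k:jk]\ :\ j,k\in\Z,\ j<a<k,\ (a-j)(k-a)\le e-a^2\bigr\}\subset\mathbb P^2 .
\]
So at such a regular value, the even Betti numbers of the quotient are eventually constant, and their limit counts lattice points under a hyperbola.
\end{example}

\section{The image of the moment map}\label{secimage}

In this section we derive convexity from connectivity. For $a\in\s$ let
\[
e_0(a)=\min\{E(u):u\in X,\ Pu=a\},
\]
with $e_0(a)=\infty$ if the set is empty. The minimum exists by weak compactness. By Proposition \ref{compare}, $\Delta=\{(a,e): a\in\fa,\ e\ge e_0(a)\}$. Weak compactness also gives
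\begin{equation}\label{limit}
\lim_{t\to\infty}\min_Xf_{t,a}=e_0(a)-\tfrac12\|a\|^2 .
\end{equation}

For $b\in\s$ we have $X^b=X\cap V_b$. As $b$ ranges over a bounded subset of $\s$, only finitely many spaces $V_b$ occur. So the components of all the $X^b$ with $b\in\s$ form a countable family $\mathcal O$. Note also that $\s$ is maximal abelian in $\kk_b$, since an element of $\kk_b$ that commutes with $b$ is constant.

\begin{lemma}\label{polytopes}
For $O\in\mathcal O$, the set $\mu(O)\cap(\s\times\R)$ is a finite union of convex polytopes.
\end{lemma}

\begin{proof}
Let $O\subset X^b$. On the adjoint orbit $O-b$, the map $P$ is the moment map of the compact connected group with Lie algebra $\kk_b$. By (K2), $P(O)\cap\s$ is a finite union of polytopes. Since $\|u-b\|$ is constant on $O$, the energy there is an affine function of $Pu$.
\end{proof}

\begin{proposition}\label{e0}
The function $e_0$ is convex on $\fa$.
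\end{proposition}

\begin{proof}
For $t>0$ write $a'=(1+\frac1t)a$, and put
\[
\psi_t(a)=\min_{u\in X}\Bigl(E(u)+\tfrac t2\|Pu-a'\|^2\Bigr)=\min_Xf_{t,a}+\tfrac{1+t}{2t}\|a\|^2 .
\]
This function is continuous, and $\psi_t\to e_0$ pointwise by \eqref{limit}. So it is enough to prove that $\psi_t$ is convex on the interior of $\fa$. There $\kk_a=\s$, and $K$ is a torus.

By Proposition \ref{perfect} in degree zero, the minimum of $f_{t,a}$ is attained on a single critical set. So $P$ takes a single value $p(a)\in\s$ on the minimizers. A weak limit of minimizers for $a_j\to a$ is a minimizer for $a$, so $p$ is continuous. The difference $\psi_t(a_1)-\psi_t(a)$ lies between the values of
\[
\tfrac t2\bigl(\|p-a_1'\|^2-\|p-a'\|^2\bigr)
\]
at $p=p(a_1)$ and $p=p(a)$. Hence $\psi_t$ is of class $C^1$.

For each of the countably many polytopes $\Pi$ in Lemma \ref{polytopes}, put
\[
\psi_\Pi(a)=\min_{(p,e)\in\Pi}\bigl(e+\tfrac t2\|p-a'\|^2\bigr).
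\]
This function is convex, and $\psi_\Pi\ge\psi_t$. By Lemma \ref{critical}, at each $a$ equality holds for some $\Pi$. Where it holds, the gradient of $\psi_t$ is a subgradient of $\psi_\Pi$.

So along any segment the derivative $h$ of $\psi_t$ is continuous, and it is non-decreasing on each of countably many sets that cover the segment. Such a function is non-decreasing. Indeed, suppose that $s_0<s_1$ and $h(s_0)>h(s_1)$. For each intermediate value, take the last point of $[s_0,s_1]$ where $h$ attains it. These points form an uncountable set on which $h$ is strictly decreasing, and two of them lie in the same member of the cover. This is a contradiction.
\end{proof}

\begin{lemma}\label{finite}
For each $R$ there are finitely many $O\in\mathcal O$ whose images under $\mu$ cover $\{(a,e_0(a)):a\in\s,\ e_0(a)\le R\}$.
\end{lemma}

\begin{proof}
Let $e_0(a)\le R$, so that $\|a\|^2\le2R$. Choose a minimizer $x_t$ of $f_{t,a}$, and translate it by $K$ so that $\xi_t\in\s$. It has index zero, and $f_{t,a}(x_t)\le e_0(a)-\frac12\|a\|^2$. By Lemma \ref{bounded}, $\xi_t$ is bounded independently of $a$ and $t$. So all the $x_t$ lie in finitely many $O\in\mathcal O$. Any limit point $x$ as $t\to\infty$ lies in one of them and satisfies $\mu(x)=(a,e_0(a))$.
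\end{proof}

\begin{proof}[Proof of Theorem \ref{convex}]
Convexity is Proposition \ref{e0}. By Lemmas \ref{polytopes} and \ref{finite}, the lower boundary of $\Delta\cap\{e\le R\}$ is covered by finitely many polytopes contained in that set. The set is the convex hull of these polytopes and their vertical projections to height $R$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{iso}]
Take $X=\Omega G$ and $\K=LH$, so that $\m=L^2(S^1,\h^\perp)$. For $a\in\h$ and $w\in\m$, equation \eqref{variation} gives
\[
\Hol(a+w)=\Hol(\Ad(\exp\theta a)w)\exp a .
\]
So $\mu^{-1}(a,e)$ is the space of horizontal paths from $1$ to $\exp(-a)$ with energy $e-\frac12\|a\|^2$.

The subalgebra generated by $\h^\perp$ is an ideal whose orthogonal complement lies in $\h$, so it equals $\g$. By Chow's theorem, $d$ is finite and bounded. As $d(h^{-1})=d(h)$, we obtain $d(\exp a)^2+\|a\|^2=2e_0(a)$. Now apply Theorems \ref{convex} and \ref{surj}.
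\end{proof}

\section{Highest weights}\label{secweights}

In this section $\K=LH$ with $H$ connected and semisimple, and $X$ is integral. We recall the standard description of the associated representations; see \cite[Chapters 9 and 11]{PS} and \cite{KP}.

On the unitary highest weight module $\HH_1$, a trigonometric polynomial $\zeta$ acts by a symmetric operator $J(\zeta)$, which we extend complex linearly. Rotation is generated by the energy operator $L_0$. Let $X_{\rm alg}$ be the orbit of $X\cap\ft$ under polynomial loops. It contains every $O\in\mathcal O$. Each $x\in X_{\rm alg}$ corresponds to a unit vector $v_x$ in the orbit of the highest weight line. With the usual normalizations:

\begin{enumerate}
\item[(R1)] $\la J(\zeta)v_x,v_x\ra=\la x,\zeta\ra$ for real $\zeta$, and $\la L_0v_x,v_x\ra=E(x)$.
\item[(R2)] If $b\in\g$ and $D_b\zeta=i\nu\zeta$, then $[L_0-J(b),J(\zeta)]=\nu J(\zeta)$. If $x\in X^b$, then $v_x$ is an eigenvector of $L_0-J(b)$.
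\item[(R3)] If $D_x\zeta=i\nu\zeta$ with $\nu\le0$, then $J(\zeta)v_x\in\C v_x$.
\end{enumerate}

The module $\HH_m\subset\HH_1^{\otimes m}$ is generated by $v_x^{\otimes m}$, for any $x\in X_{\rm alg}$. Under $LH$ it is an orthogonal sum of irreducible highest weight modules. A highest weight vector of weight $ma$ has $a\in\fa$, and it satisfies (R3) with $D_a$ in place of $D_x$ and $\zeta\in\kk\otimes\C$.

\begin{lemma}\label{span}
Let $a\in\fa$ and $t>0$. Let $x$ minimize $f_{t,a}$, with $\xi\in\s$ and $b=a-\xi$. Then the complex trigonometric polynomials are spanned by the following vectors:
\begin{enumerate}
\item[(i)] eigenvectors of $-iD_a$ in $\kk\otimes\C$ with eigenvalue $\ge0$;
\item[(ii)] eigenvectors of $-iD_b$ with eigenvalue $\ge0$;
\item[(iii)] eigenvectors of $-iD_x$ with eigenvalue $\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W$ be an eigenspace of $-iD_b$ with eigenvalue $\nu<0$, and put $W_0=PW$. The Hermitian operators $A=-iD_x$ and $A_0=-iD_a$ preserve $W$. By \eqref{commute},
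\begin{equation}\label{compression}
tPA=(1+t)A_0-\nu\quad\text{on }W_0 .
\end{equation}
By \eqref{hessian}, the form $Q(\zeta)=\nu\la A\zeta,\zeta\ra+t\|PA\zeta\|^2$ is non-negative on $W$. For $(\zeta,\eta)\in W\oplus W_0$, expanding and using \eqref{compression} gives
\[
Q(\zeta)-\tfrac1t\|\eta-tPA\zeta\|^2=\nu\bigl\la A(\zeta+\tfrac\eta\nu),\zeta+\tfrac\eta\nu\bigr\ra-\tfrac{1+t}{t\nu}\la A_0\eta,\eta\ra .
\]
The left side has index $\dim W_0$. The index of the right side is the number of positive eigenvalues of $A$ plus the number of negative eigenvalues of $A_0|_{W_0}$.

So the subspace of $W_0$ where $A_0\ge0$ has the same dimension as the subspace of $W$ where $A>0$. By \eqref{compression}, the form $\la A\eta,\eta\ra$ is positive definite on the former. Hence it is a complement in $W$ to the subspace where $A\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weights}]
Let $\psi\in\HH_m$ be a highest weight vector for $LH$, of weight $ma$ and energy $me$. We show that $e\ge e_0(a)$, by an infinitesimal form of the usual proof of Horn-type inequalities (compare \cite{Re}).

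Take $x$ as in Lemma \ref{span}. By the Poincar\'e--Birkhoff--Witt theorem and (R3), $\HH_m$ is spanned by vectors $J_1J_2v_x^{\otimes m}$, where $J_1$ and $J_2$ are products of operators of types (i) and (ii) respectively. The vector $\psi$ is an eigenvector of each $J_1^*$, so it is not orthogonal to some $J_2v_x^{\otimes m}$. Comparing eigenvalues of $L_0-J(b)$ by (R1) and (R2) gives
\[
e-\la b,a\ra\ge E(x)-\la b,x\ra .
\]
With $w=x-a$, this reads
\[
e-\tfrac12\|a\|^2\ge\tfrac12\|w\|^2+t\|Pw\|^2\ge\min_Xf_{t,a}.
\]
By \eqref{limit}, $e\ge e_0(a)$. As $\Delta$ is closed, this proves one inclusion.

For the other, $e_0$ is finite on $\fa$ by Chow's theorem, as in the proof of Corollary \ref{iso}. By convexity, it suffices to approximate $(a,e_0(a))$ for $a$ in the interior of $\fa$. By Lemma \ref{finite}, this point is $\mu(x)$ for some $x\in X_{\rm alg}$.

Let $\zeta_j$ be an orthonormal basis of positive root vectors of $\kk\otimes\C$, and put $S=\sum_jJ(\zeta_j)^*J(\zeta_j)$. Since $Px\in\s$, each $J(\zeta_j)v_x$ is orthogonal to $v_x$, and only finitely many are non-zero. Hence
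\[
\la Sv_x^{\otimes m},v_x^{\otimes m}\ra=m\sum_j\|J(\zeta_j)v_x\|^2=O(m).
\]
In the state $v_x^{\otimes m}$, the weight and energy have mean $m\mu(x)$ and variance $O(m)$. The operator $S$ acts by a scalar on each weight space of each irreducible $LH$-summand. By the Markov and Chebyshev inequalities, some summand has a weight $\chi=m\mu(x)+O(\sqrt m)$ on which this scalar is $O(m)$.

Let $\chi+\beta$ be the highest weight of that summand. The Casimir formula \cite[\S2.6]{Kac}, summed over the simple factors of $H$, shows that on this weight space
\[
2S=(\beta,\chi)+(\beta,\chi+\beta+2\rho)\ge(\beta,\chi),
\]
where $\rho$ is the affine Weyl vector. Since $a$ is interior, $\chi$ pairs with each simple root to give at least a positive constant times $m$. So $\beta$ is bounded independently of $m$. The highest weights $\chi+\beta$, divided by $m$, therefore converge to $(a,e_0(a))$.
\end{proof}

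\end{document}
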